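\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\gxp}{\cX_{n,p}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Short proofs for randomly embedded random graphs]{Short proofs for traveling in randomly embedded random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ random points in the unit cube, and join each pair independently with probability $p$. Frieze and Pegden showed that the Beardwood-Halton-Hammersley theorem holds for the shortest tour of this graph. We give a short, self-contained proof, which replaces tours by path covers that pay a penalty for each path. The same lemmas yield their estimate for small $p$ and their approximation algorithm. We also reprove their threshold for geodesics, in a sharper form.
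\end{abstract}

\maketitle

\section{Introduction}
Beardwood, Halton and Hammersley \cite{BHH} proved that the shortest tour through $n$ random points of $[0,1]^d$ almost surely has length asymptotic to a constant times $n^{(d-1)/d}$. Frieze and Pegden \cite{FP} studied what becomes of this theorem when the traveler may use only the edges of an independent random graph. The purpose of this paper is to prove their results more simply.

Fix $d$, let $X_1,X_2,\dots$ be independent uniform points of $[0,1]^d$, and join each pair independently with probability $p$. We write $\gxp$ for the graph induced on the first $n$ points. An edge $uv$ has its Euclidean length $\|u-v\|$. The length of a shortest path from $u$ to $v$ is $\dist(u,v)$, and the length of a shortest tour (Hamilton cycle) is $T(\gxp)$. These are infinite if there is no such path or tour.

Mehrabian \cite{M} and Mehrabian and Wormald \cite{MW} had examined the largest ratio $\dist(u,v)/\|u-v\|$ in this model. The first result of \cite{FP} concerns the difference instead, and we prove it in the following form.

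\begin{theorem}\label{t.pairs}
Let $\omega=\omega(n)\to\infty$.
\begin{enumerate}[(a)]
\item If $p\le \frac{\log^d n}{\omega^d n}$ and $u\ne v$ are fixed vertices, then $\dist(u,v)\ge \frac{\omega}{8d}$ a.a.s.\footnote{We write a.a.s.\ (asymptotically almost surely) when the probability of failure tends to $0$, and q.s.\ (quite surely) when it is $O(n^{-A})$ for every constant $A$. By the Borel--Cantelli lemma, a statement which holds q.s.\ holds almost surely (a.s.) for all large $n$.}
\item If $p\ge\frac{\omega\log^d n}{n}$, then a.a.s.\ $\dist(u,v)=\|u-v\|+o(1)$, uniformly in $u,v$.
\end{enumerate}
\end{theorem}

In \cite{FP}, part (a) requires $p$ to be smaller by a further factor of $(\log\log n)^{2d}$. The next three theorems are as in \cite{FP}, except that the constant $50$ is unspecified there.

\begin{theorem}\label{t.order}
If $d\ge2$ and $p=p(n)\ge\frac{50\log n}{n}$, then
\[
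T(\gxp)=\Theta\left(\frac{n^{(d-1)/d}}{p^{1/d}}\right)\qquad\text{a.a.s.}
\]
\end{theorem}

The main theorem is the asymptotic formula for constant $p$.

\begin{theorem}\label{t.main}
For $d\ge2$ and constant $p>0$ there is a constant $\beta^d_p>0$ with
\[
T(\gxp)\sim\beta^d_p\,n^{(d-1)/d}\qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}\label{t.alg}
For $d\ge2$ and constant $p>0$ there is a polynomial time algorithm which a.s., for all large $n$, returns a tour of $\gxp$ of length $(1+o(1))\beta^d_p\,n^{(d-1)/d}$.
\end{theorem}

The difficulty in Theorem \ref{t.main} is that a subcube need not have a tour, and that deleting a single vertex can destroy every tour. The proof in \cite{FP}, which is the only one we know of, works with tours throughout. It uses a one-dimensional estimate based on inversions of permutations, an induction on the dimension, decompositions into near-cubes, and strong bounds on the probability that a random graph is Hamiltonian. Its subadditive inequality holds in a restricted range and has to be iterated. Almost sure convergence then takes a variance recursion and a continuity lemma.

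We avoid all of these steps by covering the vertices with disjoint paths and paying a penalty $r$ for each path. The least cost $L_r$ of such a cover is exactly subadditive, and deleting a vertex changes it by at most $r$. So it is easy to show that $L_r$ obeys a limit law when $r$ is a constant multiple of the typical edge length. On the other hand, for $r=3\sqrt d$ the penalties are enough to pay for closing a cover into a tour. We pass from the first value of $r$ to the second by repeated doubling, and one first moment estimate shows that this costs little.

The ingredients have precedents. Penalized relaxations are the ``diluted'' problems which W\"astlund \cite{W} used for matchings and tours in the mean field model. Our subadditivity argument is the classical one \cite{BHH,S}. Mitsche and Penrose \cite{MP} extended that argument to tours with general weights, including bounded ones, provided that the weights are determined by the positions of the points. Martingale concentration for tours goes back to Rhee and Talagrand \cite{RT}. Bounding a number of paths by an independence number is the easy, undirected case of the Gallai--Milgram theorem \cite{GM}. The exchanges in Lemma \ref{l.close} are those used by McDiarmid and Yolov \cite{MY}. As in \cite{FP}, Theorem \ref{t.order} uses P\'osa's rotations \cite{P} with a reserve of random edges, and Theorem \ref{t.alg} uses Karp's dissection \cite{K}. Apart from standard tail inequalities, and dynamic programming in Section \ref{s.alg}, everything we need is proved below. The proof of Theorem \ref{t.main} is contained in Sections \ref{s.covers} and \ref{s.asym}.

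\section{Traveling between two vertices}
This section proves Theorem \ref{t.pairs} and is not used later. Part (a) is an exponential moment bound of a kind familiar from first passage percolation.

\begin{proof}[Proof of Theorem \ref{t.pairs}(a)]
Put $\theta=4d\log n/\omega$. If $\nu_d\le2^d$ is the volume of the unit ball, then $\int_{\mathbb R^d}e^{-\theta\|x\|}dx=d!\,\nu_d\theta^{-d}\le(2d/\theta)^d$. Hence
\begin{equation}\label{e.moment}
\E e^{-\theta\dist(u,v)}\le\sum_{k\ge1}n^{k-1}p^k\left(\frac{2d}{\theta}\right)^{dk}\le\frac1n\sum_{k\ge1}2^{-dk}\le\frac1n .
\end{equation}
{\bf Explanation of \eqref{e.moment}:} We sum $e^{-\theta\cdot\text{length}}$ over all paths from $u$ to $v$. There are at most $n^{k-1}$ candidates with $k$ edges, each present with probability $p^k$. We integrate out the positions one at a time, starting from $v$, and each edge contributes a factor of at most $(2d/\theta)^d$.

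By Markov's inequality, $\Pr(\dist(u,v)\le\frac{\omega}{8d})\le e^{\theta\omega/(8d)}/n=n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pairs}(b)]
Fix $0<\e<1$ and put $\delta=\e/\log n$. By the Chernoff bounds there is $c=c(d)>0$ such that a.a.s.\ every point has at least $cn\e^d$ other points within distance $\e$, and at least $cn\delta^d$ within distance $\delta$. Fix such positions. We may assume that $\gxp$ contains two independent random graphs $G_1,G_2$, each with edge probability $p/2$. Let $A_u$ be the set of vertices joined to $u$ by a path in $G_1$ of length at most $2\e$. We claim that $|A_u|\ge n^{2/3}$ q.s.

The expected number of $G_1$-neighbors of $u$ within distance $\e$ is $\Omega(\omega\log n)$, so q.s.\ we can select a set $S_0$ of $\lceil\log n\rceil$ of them. We regard $u$ as selected too. While $|S_i|<n^{2/3}$, let each $x\in S_i$ in turn try to select four unselected $G_1$-neighbors within distance $\delta$, and let $S_{i+1}$ be the set of vertices so obtained. As long as the sets keep doubling in size, only $O(n^{2/3})=o(n\delta^d)$ vertices have been selected. The pairs between $x$ and the unselected vertices are still unexamined, so the number of neighbors available to $x$ is binomial with mean $\Omega(np\delta^d)=\Omega(\omega)$. Thus, given the past, $x$ fails with probability at most some $\eta=o(1)$. The probability that more than half of $S_i$ fails is at most $2^{|S_i|}\eta^{|S_i|/2}\le(4\eta)^{(\log n)/2}$. So q.s.\ $|S_{i+1}|\ge2|S_i|$ in every round, and we reach size $n^{2/3}$ within $\log n$ rounds. Since $\e+\delta\log n=2\e$, the claim follows.

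Now expose $G_2$. Two disjoint sets of at least $n^{2/3}$ vertices fail to be joined with probability at most $e^{-pn^{4/3}/2}$. So q.s., for all $u,v$, the sets $A_u$ and $A_v$ either meet or are joined by an edge, whose length is at most $\|u-v\|+4\e$. In both cases $\|u-v\|\le\dist(u,v)\le\|u-v\|+8\e$, and $\e$ was arbitrary.
\end{proof}

\section{Traveling through every vertex}
From now on $d\ge2$, and
\[
\rho=(np)^{-1/d},\qquad R=3\sqrt d .
\]
Thus $\rho$ is the typical length of the shortest edge at a vertex, up to a constant factor, and $n\rho=n^{(d-1)/d}/p^{1/d}$.

\subsection{Path covers with a penalty}\label{s.covers}
Let $G$ be a finite graph whose vertices are points of $\mathbb R^d$. A \emph{cover} of $G$ is a family $F$ of vertex-disjoint paths of $G$ which together contain every vertex. A single vertex counts as a path. Let $k(F)$ be the number of paths and $\ell(F)$ their total length. For $r>0$ define
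\[
c_r(F)=\ell(F)+r\,k(F),\qquad L_r(G)=\min_F c_r(F).
\]
We abbreviate $L_r(\gxp)$ to $L_r$.

\begin{observation}\label{o.basic}
The following hold for every $G$.
\begin{enumerate}[(a)]
\item $L_r(G)$ is nondecreasing in $r$, and is at most $r|V(G)|$ and at most $T(G)+r$.
\item If $V_1,\dots,V_m$ partition $V(G)$, then $L_r(G)\le\sum_iL_r(G[V_i])$.
\item $|L_r(G)-L_r(G-v)|\le r$ for every vertex $v$.
\end{enumerate}
\end{observation}
\begin{proof}
For the bounds in (a), use the cover by single vertices, or a tour with one edge deleted. For (b), take a union of covers. For (c), we can add $v$ to a cover of $G-v$ as a new path, while deleting $v$ from a cover of $G$ adds no length and at most one path.
\end{proof}

\begin{lemma}\label{l.conc}
For any $p=p(n)>0$ and $r=r(n)>0$ we have $|L_r-\E L_r|\le rn^{2/3}$ q.s. Moreover, $\E L_{\rho/2}\ge n\rho/4$.
\end{lemma}
\begin{proof}
The bounded differences inequality \cite{McD} states that if $f$ is a function of $n$ independent variables, and changing any one of them changes $f$ by at most $a$, then $\Pr(|f-\E f|\ge x)\le2e^{-2x^2/(na^2)}$. Let the $i$th variable consist of $X_i$ and the indicators of its edges to earlier vertices. Changing it does not affect the graph on the other vertices, so Observation \ref{o.basic}(c) allows $a=2r$. Taking $x=rn^{2/3}$ proves the first statement.

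Let $Z$ be the number of edges shorter than $r$. A cover $F$ has $n-k(F)$ edges, so $c_r(F)\ge r(n-Z)$. For $r=\rho/2$ we have $\E Z\le\binom n2p(2r)^d\le n/2$, which proves the second statement.
\end{proof}

\begin{lemma}\label{l.limit}
For constant $p,\lambda>0$ there is a constant $b(\lambda)$ such that $L_{\lambda\rho}/(n\rho)\to b(\lambda)$ a.s.
\end{lemma}
\begin{proof}
Put $a=\lambda p^{-1/d}$. Take a Poisson process of intensity $1$ in $[0,t]^d$, join pairs independently with probability $p$, and let $\Phi(t)$ be the expectation of $L_a$ for this graph. Given $u>0$, pack $m^d$ cubes of side $u$ into $[0,t]^d$, where $m=\lfloor t/u\rfloor$. By Observation \ref{o.basic}(a),(b),
\[
\Phi(t)\le m^d\Phi(u)+a\left(t^d-(mu)^d\right).
\]
So $\limsup_{t\to\infty}\Phi(t)/t^d\le\Phi(u)/u^d$ for every $u$, and $\Phi(t)/t^d$ converges to its infimum $\gamma$.

Now let $t=n^{1/d}$, and let $N$ be an independent Poisson variable with mean $n$. Scaling by $1/t$ gives
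\[
\E L_{\lambda\rho}(\cX_{N,p})=\Phi(t)/t=(\gamma p^{1/d}+o(1))\,n\rho .
\]
By Observation \ref{o.basic}(c), replacing $N$ by $n$ changes the left side by at most $\lambda\rho\E|N-n|\le\lambda\rho\sqrt n$. Lemma \ref{l.conc} now gives the result, with $b(\lambda)=\gamma p^{1/d}$.
\end{proof}

\subsection{From covers to the asymptotic tour length}\label{s.asym}
The key step is that raising the penalty from $\lambda\rho$ all the way to $R$ is cheap when $\lambda$ is large.

\begin{lemma}\label{l.join}
There is an integer $\lambda_0=\lambda_0(d)\ge1$ with the following property. If $np\to\infty$ and $\lambda\ge\lambda_0$ is fixed, then q.s.\ every cover $F$ of $\gxp$ can be converted in polynomial time into a cover $F'$ with
\[
c_R(F')\le c_{\lambda\rho}(F)+\frac{4n\rho}{\sqrt\lambda}\qquad\text{and}\qquad k(F')\le n\rho^{3/2}.
\]
\end{lemma}
\begin{proof}
We consider the scales $r=\mu\rho$ for $\mu=\lambda,2\lambda,4\lambda,\dots$, ending with the first scale that is at least $R$. There are $O(\log n)$ scales, and for large $n$ all are at most $2R$. We claim that q.s., at every scale,
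\begin{equation}\label{e.indep}
\text{any }s=\lceil n\mu^{-3/2}\rceil\text{ vertices span an edge of length at most }r.
\end{equation}
Condition on the positions, and cut the cube into $M=\lceil\sqrt d/r\rceil^d$ equal subcubes, which have diameter at most $r$. With $D=(7\sqrt d)^d$ we have $M\le D/r^d\le Dnp/\mu^2$, and so $ps/M\ge\sqrt\mu/D$. The probability that \eqref{e.indep} fails is at most
\begin{equation}\label{e.first}
\binom ns\exp\left\{-\frac{ps}2\left(\frac sM-1\right)\right\}\le\left((e\mu)^{3/2}e^{-\sqrt\mu/(2D)}\right)^s\le e^{-s}.
\end{equation}
{\bf Explanation of \eqref{e.first}:} By convexity, any $s$ vertices include at least $\frac s2(\frac sM-1)$ pairs which share a subcube. In a set violating \eqref{e.indep}, none of these pairs is an edge. Next we use $\binom ns\le(e\mu^{3/2})^s$ and $p\le1$. The last inequality holds for all $\mu\ge\lambda_0$ if $\lambda_0$ is large.

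Since $\mu\le2R/\rho\le2R\sqrt n$, we have $s=\Omega(n^{1/4})$, and the claim follows.

Now start with $F$ and go through the scales in increasing order. At scale $r$, as long as an edge of length at most $r$ joins endpoints of two different paths, add it. This does not increase $c_r$. When we stop, \eqref{e.indep} applied to one endpoint of each path shows that fewer than $n\mu^{-3/2}$ paths remain. So doubling the penalty, in order to move to the next scale, costs at most
\[
r\cdot n\mu^{-3/2}=n\rho/\sqrt\mu .
\]
These costs sum to at most $n\rho\lambda^{-1/2}\sum_{j\ge0}2^{-j/2}\le4n\rho/\sqrt\lambda$. At the last scale $r\ge R$ and $\mu\ge1/\rho$, which gives both conclusions.
\end{proof}

It remains to close a cover into a tour. A \emph{circuit} is any cyclic ordering of all the vertices. Its \emph{links} are the consecutive pairs, and a \emph{gap} is a link which is not an edge of the graph. Thus a tour is a circuit without gaps. We write $x\sim y$ when $xy$ is an edge.

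\begin{lemma}\label{l.close}
If $p>0$ is constant, then q.s.\ every cover $F$ of $\gxp$ can be converted in polynomial time into a tour of length at most $c_R(F)$.
\end{lemma}
\begin{proof}
Let $s=\lceil pn/4\rceil$. By the Chernoff bounds, q.s.\ every degree is at least $2s$. Also, with probability at least $1-4^ne^{-ps^2}$, any two disjoint sets of $s$ vertices are joined by an edge. Assume both properties.

Listing the paths of $F$ one after another gives a circuit with $k(F)$ links outside $F$. We show that any gap in a circuit can be removed by inserting at most three edges, without creating a new gap. This suffices, because every edge has length at most $\sqrt d=R/3$.

Let the circuit be $v_1,\dots,v_n$, with the gap $v_nv_1$. The sets $I=\{i:v_i\sim v_1\}$ and $J=\{j:v_j\sim v_n\}$ lie in $\{2,\dots,n-1\}$ and have at least $2s$ elements each. Choose $m$ so that $I$ has at least $s$ elements in each of $[1,m]$ and $(m,n]$.

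\noindent{\bf Case 1:} $J$ has at least $s$ elements in $(m,n]$. Then there are $i\in I$ and $j\in J$ with $i\le m<j$ and $v_{i-1}\sim v_{j+1}$. We use the circuit
\[
v_{i-1},\dots,v_1,\ \ v_i,\dots,v_j,\ \ v_n,\dots,v_{j+1}.
\]
\noindent{\bf Case 2:} $J$ has at least $s$ elements in $[1,m]$. Then there are $i\in I$ and $j\in J$ with $j\le m<i$ and $v_{i+1}\sim v_{j+1}$. We use the circuit
\[
v_1,\dots,v_j,\ \ v_n,\dots,v_{i+1},\ \ v_{j+1},\dots,v_i.
\]
In each case, three segments of $v_1,\dots,v_n$ are joined cyclically by three edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix an integer $\lambda\ge\lambda_0$. Observation \ref{o.basic}(a) and Lemmas \ref{l.join} and \ref{l.close} give
\[
L_{\lambda\rho}-\lambda\rho\le T(\gxp)\le L_R\le L_{\lambda\rho}+\frac{4n\rho}{\sqrt\lambda}\qquad\text{q.s.}
\]
By Lemma \ref{l.limit} it follows that a.s., for all such $\lambda$ at once,
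\[
b(\lambda)\le\liminf_{n\to\infty}\frac{T(\gxp)}{n\rho}\le\limsup_{n\to\infty}\frac{T(\gxp)}{n\rho}\le b(\lambda)+\frac4{\sqrt\lambda}.
\]
In particular the nondecreasing function $b$ is bounded by $b(\lambda_0)+4$, so it has a finite limit $b(\infty)$. Letting $\lambda\to\infty$ shows that $T(\gxp)/(n\rho)\to b(\infty)$ a.s. By Lemma \ref{l.conc}, $b(\infty)\ge b(1/2)\ge1/4$. The theorem holds with $\beta^d_p=b(\infty)p^{-1/d}$.
\end{proof}

\subsection{The case of varying $p$}\label{s.sparse}
For Theorem \ref{t.order} we need only a replacement for Lemma \ref{l.close}. Write $N[S]$ for the set consisting of $S$ and all neighbors of its vertices.

\begin{lemma}\label{l.posa}
Let $H$ be a graph on $n\ge3$ vertices such that
\begin{equation}\label{e.expand}
|N[S]|\ge\min\{6|S|,n/2\}\qquad\text{for every set $S$ of vertices},
\end{equation}
and let $C$ be a circuit with exactly $j\ge1$ gaps. Then there are at least $nj/24$ pairs $e$ such that, in $H+e$, some circuit has fewer than $j$ gaps and at most $\log_2(n/j)+2$ links outside $C$.
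\end{lemma}
\begin{proof}
Orient $C$. Cutting it at a gap leaves a linear ordering with $j-1$ gaps, and the $j$ orderings obtained in this way have distinct last vertices. If $v_i\sim v_n$, the \emph{rotation} at $v_i$ changes the ordering $(v_1,\dots,v_n)$ into $(v_1,\dots,v_i,v_n,\dots,v_{i+1})$. This replaces the link $v_iv_{i+1}$ by an edge. Let $S_t$ be the set of last vertices of the orderings reachable from our $j$ orderings by at most $t$ rotations.

Let $x\in S_t$ be the last vertex of such an ordering $P$, and let $y\sim x$. We claim that $S_{t+1}$ contains $y$ or one of the two vertices next to $y$ on $C$. If one of the two links of $C$ at $y$ is absent from $P$, then one of its ends became the last vertex when it was removed. Otherwise the successor of $y$ in $P$ is next to $y$ on $C$, and the rotation at $y$ makes it last. This proves the claim. Hence $|N[S_t]|\le3|S_{t+1}|$, and induction using \eqref{e.expand} gives $|S_t|\ge\min\{2^tj,n/6\}$.

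Take $t=\lfloor\log_2(n/j)\rfloor$, so that $|S_t|\ge n/6$. Let $x\in S_t$, with ordering $P=(v_1,\dots,v_n=x)$. If $P$ has fewer than $j-1$ gaps, then closing it up gives the required circuit, and every pair $e$ will do. So assume that $P$ has exactly $j-1$ gaps. Then $e=xv_1$ has the required property. So does $e=xv_i$ for each gap $v_iv_{i+1}$ of $P$, since rotating at $v_i$ in $H+e$ leaves at most $j-2$ gaps, and closing up adds at most one. This gives at least $\max\{1,j-1\}\ge j/2$ pairs for each $x\in S_t$, and each pair is counted at most twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.order}]
By Lemma \ref{l.conc}, q.s.\ $T(\gxp)\ge L_{\rho/2}-\rho/2\ge n\rho/5$.

For the upper bound we begin with the graph $\cX_{n,p/2}$. Lemma \ref{l.join}, applied with $\lambda=\lambda_0$ to the cover by single vertices, q.s.\ gives a cover $F$ with $\ell(F)=O(n\rho)$ and $k=k(F)=O(n\rho^{3/2})$. This graph also satisfies \eqref{e.expand} a.a.s. Indeed, for a violating set $S$ of size $s$ there are at most $n^{6s}$ choices of $S$ and $N[S]$, and $S$ has no edge to the more than $n/2$ remaining vertices. So the probability of a violation is at most $\sum_{s\ge1}n^{6s}e^{-psn/4}=o(1)$.

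Give each pair of vertices an independent Poisson clock of rate $1$, and make the pair an edge when its clock rings. At time $p/2$ the edges are independent, with probability at most $p$, so it suffices to find a short tour by then. Start with a circuit obtained by listing the paths of $F$. For $j=k,k-1,\dots,1$ in turn, if the current circuit has exactly $j$ gaps in the current graph, wait until the clock of one of the pairs from Lemma \ref{l.posa} rings, and pass to the corresponding circuit. After stage $j$ there are fewer than $j$ gaps, so we end with a tour.

Given the past, the duration of stage $j$ is dominated by an exponential variable with mean $24/(nj)$. The total time is therefore dominated by a sum of independent exponentials with mean at most $24(1+\log n)/n$ and variance $O(n^{-2})$. By Chebyshev's inequality it is a.a.s.\ less than $25\log n/n\le p/2$. The number of edges of the tour outside $F$ is at most
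\[
k+\sum_{j=1}^k\left(\log_2\frac nj+2\right)\le k\left(3+\log_2\frac{en}k\right)=O\left(n\rho^{3/2}\log\frac1\rho\right)=o(n\rho).
\]
Each has length at most $\sqrt d$, so the tour has length $O(n\rho)$.
\end{proof}

\section{An algorithm}\label{s.alg}
We now prove Theorem \ref{t.alg}. Cut the cube into $m^d$ equal subcubes, where $m=\lceil(n/\log n)^{1/d}\rceil$. A given subcube has more than $8\log n$ points with probability at most $(e/8)^{8\log n}\le n^{-8}$. So a.s.\ there is no such subcube for large $n$, and the algorithm may give up if there is one.

For each positive integer $\lambda\le\log n$, put $r=\lambda\rho$ and find a cover of least cost $c_r$ in each subcube. This is a shortest Hamilton path problem, in which an edge $xy$ costs $\min\{\|x-y\|,r\}$ and a non-edge costs $r$. Dynamic programming \cite{HK} solves it on $\sigma$ points in $O(\sigma^22^\sigma)$ steps, which here is polynomial in $n$. Let $F_\lambda$ be the union of these covers. Apply to $F_\lambda$ the procedures of Lemmas \ref{l.join} and \ref{l.close}, abandoning this $\lambda$ if they fail. Finally, output the shortest tour found.

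For the analysis, fix $\lambda\ge\lambda_0$, and let $Y$ count the points within distance $r$ of the boundary of their subcube. This is a binomial variable with mean at most $2dmrn=o(n)$, so $Y=o(n)$ q.s. A cover attaining $L_r$ has no edge longer than $r$, so at most $Y$ of its edges join different subcubes. Deleting them shows that $c_r(F_\lambda)\le L_r+rY$. By Lemmas \ref{l.limit}, \ref{l.join} and \ref{l.close}, the output a.s.\ has length at most $(b(\lambda)+4/\sqrt\lambda+o(1))n\rho$. Letting $\lambda\to\infty$ and comparing with Theorem \ref{t.main} completes the proof.\qed

\section{Further questions}
Theorem \ref{t.pairs} determines the order of the threshold for distances, but says nothing at the threshold itself.

\begin{question}
How does $\dist(u,v)$ behave when $p=c\log^dn/n$ for a constant $c$?
\end{question}

Frieze and Pegden \cite{FP} conjecture that $T(\gxp)/(n\rho)$ also converges when $p=n^{-\alpha}$ with $0<\alpha<1$. Lemmas \ref{l.conc} and \ref{l.join} and the argument of Section \ref{s.sparse} apply in this range, whereas the proof of Lemma \ref{l.limit} needs $p$ to be constant.

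\begin{question}
For fixed $\lambda$ and $p=n^{-\alpha}$, is there a comparably short proof that $\E L_{\lambda\rho}/(n\rho)$ converges? Can the limit as $\lambda\to\infty$ be expressed through the mean field constant of \cite{W}?
\end{question}

\end{document}
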